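\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\M}{\mathcal M}
\newcommand{\oV}{\overline V}
\newcommand{\oT}{\overline T}

\title{When Verification Becomes a Bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\citet{Achim} shows that cheaper research production eventually weakly lowers verified knowledge and reviewer capacity, given finitely many researcher types and an ordering of the marginal product of review. This paper determines when that bottleneck occurs. With scope and review depth bounded, I prove it for every distribution of quality, beyond a single threshold. When qualities fill an interval, the decline is strict until all researchers are pooled, without separability. For regular technologies, the ordering can be replaced by a necessary and sufficient condition: full-information assignments must gain value wherever they gain scope. Under a comparative-advantage condition, the threshold is identified exactly. Without the ordering, cheaper production can raise verified knowledge forever.
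\end{abstract}

\section{Introduction}

An editor who cannot observe the quality of research must ration review by features that she can observe. Those features are informative only while they are costly to produce, and generative AI is reducing their cost. \citet{Achim} studies the consequences in a model where researchers choose scope, an editor assigns review depth, and reviewers volunteer time. His main result, Theorem~5, is the \emph{verification bottleneck}: beyond some technology, further progress weakly lowers both reviewer capacity and verified knowledge.

That result leaves three questions open. It assumes finitely many types, and its threshold depends on their number, spacing and masses, so it might disappear as the population becomes richer. It is a weak inequality, which his Theorem~6 makes strict only when verified value is separable and a further condition holds. And it rests on an assumption that orders the marginal product of review along entire iso-value curves, whose necessity is unknown. I take up each question.

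First, I prove the bottleneck for every distribution of quality, whether discrete, continuous or mixed. One threshold serves all distributions, capacities and reviewer costs. Achim's ordering suffices on a finite type space, and its strict differential form, which his microfoundation satisfies, suffices on any compact one.

Second, I show that when qualities fill an interval, knowledge falls strictly until it reaches the level attainable by treating all researchers alike, and is constant from then on. Separability is not needed. If stronger researchers have a weak comparative advantage in scope and pooling is interior, the decline never ends.

My main finding is an exact condition. Suppose that the full-information problem has well-behaved first- and second-order conditions. Follow the full-information assignment as quality rises, and compute the value it gains per unit of additional scope. The bottleneck eventually holds for all populations \emph{if and only if} this rate is bounded above zero wherever scope rises. Under comparative advantage, it holds from a given technology onward if and only if the rate covers the marginal drafting cost. Achim's ordering implies the first of these conditions and is strictly stronger. It cannot simply be deleted: I give an economy that satisfies all his other assumptions and in which knowledge and capacity rise strictly at every advanced technology.

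I confine scope and depth to a compact rectangle. With finitely many types this loses nothing, so Achim's two theorems on equilibrium decline are special cases. With infinitely many types, the upper bounds are a real restriction.

\paragraph{Related literature.}
The model and the question are Achim's. So is the idea of comparing marginal products along a chain of binding downward constraints (his Lemma~2), which I adapt in one half of Lemma~\ref{lem:dom}. \citet{BG} study a different channel, in which cheap presentation diverts effort and dilutes a certificate. \citet{CO} study signaling when AI helps to produce the signal.

The method also draws on screening theory. \citet{GS} derive the direction of binding constraints from the desirability of redistribution. Dropping the constraints in one direction and then recovering them is the approach of \citet{MM} and \citet{H07}, and \citet{H10} treats arbitrary type distributions. \citet{Yang} proves that downward constraints suffice in quasilinear problems under a condition on surplus. The other half of Lemma~\ref{lem:dom} is an upward counterpart without transfers. \citet{LQ} also find that upward constraints are the relevant ones when resources are allocated through costly signals.

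\section{Model}

\subsection{Environment}

\paragraph{Researchers and verification.}
Quality $\theta$ lies in a compact set $\Theta\subset\mathbb R$. A \emph{population} is any Borel probability measure $F$ on $\Theta$, and $S$ denotes its support. A bundle $z=(x,r)$ specifies scope and review depth. It yields verified value $v(z,\theta)$ and uses reviewer time $\ell(z,\theta)\geq0$. At technology $\tau$, the researcher's payoff is $u(z,\theta;\tau)=v(z,\theta)-c(x,\theta;\tau)$. Gradients are taken with respect to $z$. Write
\[
m=\frac{v_x}{v_r},\qquad t=\frac{u_x}{u_r},\qquad
q=\frac{v_r}{\ell_r},\qquad D=\ell_x-m\ell_r .
\]
Here $q$ is the marginal product of reviewer time, and $D$ is the change in load when scope replaces depth at constant value. A bundle is \emph{efficient} for $\theta$ if $D=0$. Value is \emph{separable} if $v=a(\theta)y(z)$ with $a>0$. Reviewer time costs $C(T)$.

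\begin{assumption}[Primitives]\label{a:prim}
The functions $v,\ell,c,C$ are twice continuously differentiable, with $\theta$ ranging over an open interval containing $\Theta$.
\begin{enumerate}[(i)]
\item $v$ is bounded, $v$ and $\ell$ vanish on the axes, and $v_x,v_r,\ell_r>0$ at positive bundles. For each $\varepsilon>0$, $\ell\to\infty$ as $x+r\to\infty$, uniformly over $\theta\in\Theta$ and bundles with $v\geq\varepsilon$.
\item $c=0$ at $x=0$. For $x>0$, $c_x\geq0$ and $c_{x\tau}<0$. As $\tau\to\infty$, $c_x\to0$ uniformly over $\Theta$ and bounded scopes.
\item $u_x>0$ when $x=0<r$ and $\theta\in\Theta$. At positive bundles, $t_\theta>0$ and $q_\theta>0$.
\item $C'(0)=0$, $C''>0$, and $C'(T)\to\infty$ as $T\to\infty$.
\end{enumerate}
\end{assumption}

Assumption~\ref{a:prim} is maintained throughout. It follows from Achim's Assumptions~1--4 and~6 and the first half of his Assumption~5, with second derivatives taken to be continuous. Note that (ii) gives $c_x>0$ for $x>0$, so that $t<m$ and $t$ increases strictly to $m$ as $\tau\to\infty$. The second half of his Assumption~5 is imposed only where stated.\footnote{He writes its premise as $v_r/\ell_r\leq v_x/\ell_x$. This is $D\leq0$ when $\ell_x>0$, and his proofs use it in the form $D\leq0$.}

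\begin{assumption}[Iso-value ordering]\label{a:order}
For $\theta\in\Theta$ and positive bundles, if $x<x'$, $v(z,\theta)=v(z',\theta)$ and $D(z',\theta)\leq0$, then $q(z,\theta)<q(z',\theta)$.
\end{assumption}

\paragraph{Menus.}
Bundles lie in a rectangle $Z=[\underline x,\bar x]\times[\underline r,\bar r]\subset(0,\infty)^2$. Fix $\tau_0$ such that $u>0$ and $u_x>0$ on $Z\times\Theta$ for all $\tau\geq\tau_0$. I consider only these technologies, so participation is automatic.

A menu $\varrho$ assigns a bundle $z(\theta)$ to each $\theta\in S$. It is incentive compatible (IC) if no type strictly prefers another's bundle. Its value and load are
\[
V(\varrho)=\int v(z(\theta),\theta)\,dF,\qquad
L(\varrho)=\int \ell(z(\theta),\theta)\,dF .
\]
One menu \emph{dominates} another if it has weakly greater value and weakly smaller load. Given capacity $T$, the editor maximizes $V$ over IC menus with $L\leq T$. Her value is $V^*(T,\tau)$.

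\subsection{Reviewer supply and equilibrium}

Reviewers expecting impact $I$ choose $T$ to maximize $\phi IT-C(T)$, where $\phi>0$. In equilibrium $T>0$, the menu is optimal at $T$, and $I=V/T$. Thus $TC'(T)=\phi V$, which defines a strictly increasing function $T=\Gamma(V)$. Knowledge and capacity in the greatest equilibrium are
\begin{equation}\label{eq:eq}
\oV(\tau)=\max\{V(\varrho):\varrho\text{ is IC at }\tau,\ L(\varrho)\leq\Gamma(V(\varrho))\},
\qquad \oT(\tau)=\Gamma(\oV(\tau)).
\end{equation}
Indeed, every equilibrium menu satisfies these constraints, and the maximum is attained by Lemma~\ref{lem:sort}. A maximizer is optimal at capacity $\oT$, since a better menu within that capacity would satisfy the constraints too. If no menu satisfies them, set $\oV=\oT=0$.

The next result, a version of Achim's Lemma~1, links the rectangle to his unrestricted bundles.

\begin{proposition}[Bounds on bundles]\label{p:bounds}
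Fix $C$ and impose participation. Suppose either that bundles range over $\mathbb R_+^2$ and each type in $S$ has mass at least $f>0$, or that they range over $[0,\bar x]\times[0,\bar r]$ and $F$ is arbitrary. There are a rectangle $Z\subset(0,\infty)^2$ and a technology, common to all such populations, beyond which restricting bundles to $Z$ does not change the greatest equilibria. In the first case, $Z$ can be chosen with these equilibria and the best pooling menus in its interior, and any larger rectangle also works.
\end{proposition}

All proofs are in Appendix~\ref{sec:proofs}.

\section{The Bottleneck for Every Population}

\subsection{Reversals and the threshold}

Cheaper drafting tightens the upward constraints, which keep weak researchers away from broad assignments, and loosens the downward ones. It can help the editor only if she would like to move review from a stronger researcher to a weaker one and is stopped by a downward constraint. This suggests looking at pairs of assignments whose marginal products are in the wrong order.

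Let $\mathcal P$ be the closure of $\{(\theta,\theta')\in\Theta^2:\theta<\theta'\}$. A \emph{reversal} consists of $(\theta,\theta')\in\mathcal P$ and $z,z'\in Z$ such that
\[
x<x',\qquad D(z',\theta')\leq0,\qquad q(z,\theta)\geq q(z',\theta').
\]
It is \emph{two-sided} if also $D(z,\theta)\geq0$. Call $\tau_*\geq\tau_0$ a \emph{threshold} if one of the following holds.
\begin{enumerate}
\item[(T1)] In no reversal, and at no $\tau\geq\tau_*$, is $\theta'$ indifferent between $z$ and $z'$.
\item[(T2)] $q_r\leq0$ on $Z\times\Theta$, and in every two-sided reversal $\theta'$ weakly prefers $z'$ to $z$ at $\tau_*$ (and hence at every later technology).
\end{enumerate}
Neither condition refers to the population, the capacity or the cost of reviewing.

\begin{theorem}[Distribution-free bottleneck]\label{t:main}
Let $\tau_*$ be a threshold. For every population and all $\tau_2>\tau_1\geq\tau_*$, every menu that is IC at $\tau_2$ is dominated by one that is IC at $\tau_1$. Hence $V^*(T,\tau_2)\leq V^*(T,\tau_1)$ at every feasible capacity and, for every reviewer cost,
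\[
\oT(\tau_2)\leq\oT(\tau_1),\qquad \oV(\tau_2)\leq\oV(\tau_1).
\]
Under Assumption~\ref{a:order}, a threshold exists if either (a) $\Theta$ is finite, or (b) $q_x-mq_r>0$ wherever $D\leq0$.
\end{theorem}

With Proposition~\ref{p:bounds}, case (a) gives the private-information conclusion of Achim's Theorem~5. Case (b) asks that the increase in Assumption~\ref{a:order} occur at a positive rate, and it covers his whole exponential-bandit family.\footnote{In that family $v=A(x)(1-e^{-\lambda r})$ for a given type. Step~2 of the proof of his Proposition~1 shows that $D\leq0$ implies $xA'>A-v$, and that the derivative of $\log q$ along an iso-value curve is at least $A'/(A-v)-1/x$.} A third case appears in Theorem~\ref{t:exact}.

With a continuum of types, a menu that is IC at $\tau_2$ is generally not IC at any other technology. The editor must therefore redesign it. The theorem says that at the earlier technology she can always do so without loss.

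\subsection{Strict decline}

Let $V^P$ be the value of \eqref{eq:eq} when all types must receive the same bundle. It does not depend on $\tau$, and $\oV(\tau)\geq V^P$. Under separability, choose $\tau_s$ large enough that
\begin{equation}\label{eq:taus}
\frac{c_x(x,\theta;\tau_s)}{a(\theta)}<\frac{c_x(x,\theta';\tau_*)}{a(\theta')}
\qquad\text{for all }x\in[\underline x,\bar x]\text{ and }\theta,\theta'\in\Theta .
\end{equation}

\begin{theorem}[Strict decline until pooling]\label{t:strict}
Let $\tau_*$ be a threshold and $\tau_2>\tau_1\geq\tau_*$. Suppose either that $S$ is an interval, or that value is separable and $\tau_2\geq\tau_s$. Then
\[
\oT(\tau_2)<\oT(\tau_1),\qquad \oV(\tau_2)<\oV(\tau_1),
\]
unless $\oV(\tau_2)=V^P$, in which case $\oV=V^P$ at all later technologies. If $F$ is not a point mass, $D_\theta\leq0$, and a best pooling bundle is interior to $Z$, the inequalities hold without exception.
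\end{theorem}

Thus the only plateau is the final one. Achim's Theorem~6 assumes finitely many types, separability, and conditions that imply $D_\theta<0$. Its equilibrium conclusion follows from the last sentence of Theorem~\ref{t:strict} and Proposition~\ref{p:bounds}.

\section{The Limits of the Bottleneck}

\subsection{A necessary and sufficient condition}

Suppose now that $\Theta$ is a nondegenerate interval. An editor who observes quality and prices reviewer time at $\gamma$ maximizes $w=v-\gamma\ell$ for each type. I replace Assumption~\ref{a:order} by the requirement that this problem be well behaved.

\begin{assumption}[Regularity]\label{a:reg}
For every $\theta\in\Theta$, $q_r<0$ at positive bundles. For every $\gamma>0$, $w(\cdot,\theta)$ has at most one critical point in $(0,\infty)^2$, and its Hessian there is nonsingular.
\end{assumption}

Write $z^E(\theta,\gamma)$ for the critical point when it exists. A bundle is efficient for $\theta$ exactly when it is the critical point for $\gamma=q(z,\theta)$. At such a bundle, let $d=(d_1,d_2)=\partial_\theta z^E$ be the direction in which the full-information assignment moves with quality. Define
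\begin{gather*}
\mathcal E=\{(z,\theta)\in\operatorname{int}Z\times\Theta: D(z,\theta)=0,\ d_1>0\},\\
\sigma(z,\theta)=\frac{\nabla v\cdot d}{d_1},\qquad \kappa=\inf_{\mathcal E}\sigma ,
\end{gather*}
with $\kappa=\infty$ if $\mathcal E$ is empty. The rate $\sigma$ is the value that a researcher would gain, per unit of extra scope, by taking the assignment of a slightly stronger colleague. Say that the bottleneck is \emph{universal from} $\tau$ if $\oV$ and $\oT$ are nonincreasing on $[\tau,\infty)$ for every population and every reviewer cost.

\begin{theorem}[Exact condition and exact threshold]\label{t:exact}
Suppose Assumption~\ref{a:reg} holds.
\begin{enumerate}[(i)]
\item The bottleneck is universal from some technology if and only if $\kappa>0$. In that case a threshold exists, so Theorem~\ref{t:strict} applies. The condition $\kappa>0$ holds under Assumption~\ref{a:order}, and also if $D_\theta=0$ at efficient bundles.
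\item If the bottleneck is universal from $\tau\geq\tau_0$, then
\begin{equation}\label{eq:noenvy}
c_x(x,\theta;\tau)\leq\sigma(z,\theta)\qquad\text{on }\mathcal E .
\end{equation}
If $D_\theta\leq0$ at efficient bundles, then \eqref{eq:noenvy} is also sufficient, and it makes $\tau$ a threshold.
\item If $\kappa<0$, there are a two-type population and a quadratic reviewer cost for which $\oV$ and $\oT$ are strictly increasing on $[\tau_0,\infty)$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:noenvy} says that under full information no researcher envies a slightly weaker colleague who has less scope. Where it fails, the editor's difficulty is to persuade strong researchers to accept broad projects, and cheaper drafting helps her. The theorem shows that this local test, made on the full-information problem alone, governs the privately informed editor in every population.

\subsection{An economy without a bottleneck}

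The following family shows that Assumption~\ref{a:order} is not necessary and yet cannot be dropped.

\begin{proposition}[Two examples]\label{p:ex}
Let $\Theta=[1,2]$ and
\[
v=\theta(1-e^{-xr}),\qquad c=e^{-\tau}x^2,\qquad
\ell=b(\theta)\,(x^7r^6+xr^2)+x^2r ,
\]
where $b\equiv1$ or $b(\theta)=\theta$. In both cases Assumptions~\ref{a:prim} and~\ref{a:reg} hold and Assumption~\ref{a:order} fails.
\begin{enumerate}[(i)]
\item If $b\equiv1$, then $\kappa>0$ on every rectangle.
\item If $b(\theta)=\theta$, there is a two-type economy, with bundles ranging over $\mathbb R_+^2$, in which $\oV$ and $\oT$ are strictly increasing at all sufficiently advanced technologies.
\end{enumerate}
\end{proposition}

The economy in (ii) satisfies every hypothesis of Achim's Theorem~5 except Assumption~\ref{a:order}. In particular, stronger research has the higher marginal product at every bundle. But efficiency assigns it so much more scope that the editor wants to verify less of it.

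\section{Conclusion}

The verification bottleneck survives the passage to arbitrary distributions of quality, and when qualities fill an interval it is strict until screening is abandoned. For regular technologies, whether it holds in every population depends on one feature of efficient review: whether the broader assignments given to stronger researchers are also more valuable.

Three questions remain. I have not removed the upper bounds on scope and depth for infinite populations. Without $D_\theta\leq0$, I have the exact condition for the bottleneck but not its exact starting date. And the results do not cover technologies before $\tau_0$, where participation may bind.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Three supporting lemmas}

The first lemma records the consequences of single crossing.

\begin{lemma}[Sorting]\label{lem:sort}
Suppose $t(\cdot,\theta;\tau)<t(\cdot,\theta';\tau')$ on $Z$, as is the case if $\theta\leq\theta'$ and $\tau\leq\tau'$ with one inequality strict. If $x<x'$ and $\theta$ weakly prefers $z'$ to $z$ at $\tau$, then $\theta'$ strictly prefers $z'$ at $\tau'$.

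In an IC menu, scope is nondecreasing, depth is nonincreasing, and any two bundles satisfy $|z'-z|=O(|x'-x|)$. Every sequence of IC menus has a subsequence converging pointwise to an IC menu.
\end{lemma}

\begin{proof}
If $r'\geq r$, the first claim follows from $u_x,u_r>0$. Otherwise, follow the indifference curve of $\theta$ rightward from $z$. It reaches depth $r'$ at a scope no greater than $x'$. The utility of $\theta'$ rises strictly along it, and rises weakly on the remaining horizontal segment to $z'$.

Monotonicity of scope follows. Since $u_x,u_r>0$ and each type accepts her bundle, $0\leq r-r'\leq(\max u_x/\min u_r)(x'-x)$ whenever $x\leq x'$. The last claim is Helly's selection theorem.
\end{proof}

Types always agree on the ranking of two bundles with equal scope, and I use this without further mention. For $\tau_1\leq\tau$, let $\M(\tau_1,\tau)$ be the set of menus with nondecreasing scope that satisfy all upward constraints at $\tau_1$ and all downward constraints at $\tau$. This set grows with $\tau$, and $\M(\tau_1,\tau_1)$ is the set of menus that are IC at $\tau_1$. The next lemma says that the extra freedom is worthless.

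\begin{lemma}[Dominance]\label{lem:dom}
Let $\tau_*$ be a threshold and $\tau_3\geq\tau_1\geq\tau_*$. For every population, each menu in $\M(\tau_1,\tau_3)$ is dominated by a menu that is IC at $\tau_1$.
\end{lemma}

\begin{proof}
Steps 1--3 treat a finite population, and Step 4 passes to the limit. Say that a menu is \emph{improved} if it is dominated with at least one strict inequality.

\emph{Step 1: Prove the claim under (T2).}
Consider all menus with nondecreasing scope that satisfy the upward constraints at $\tau_1$. Among those that dominate the given menu, choose one maximizing $V-L$. It cannot be improved within this class. All preferences in this step are at $\tau_1$.

If the menu is not IC, Lemma~\ref{lem:sort} gives adjacent types $\theta<\theta'$, with bundles $z,z'$, such that $\theta'$ strictly prefers $z$. Then $r'<r$. By her upward constraints, $\theta'$ also strictly prefers $z$ to all bundles of higher types. By Lemma~\ref{lem:sort}, every upward constraint from a type at most $\theta$ to a type at least $\theta'$ is therefore strict.

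Hence we may lower $r$ and raise $r'$ slightly. This is an improvement for suitable sizes unless $q(z,\theta)\geq q(z',\theta')$. Since $q_r\leq0<q_\theta$ and $r'<r$, this inequality rules out $x=x'$.

So $x<x'$. Moving $z'$ slightly leftward along the iso-value curve of $\theta'$ raises her utility and is feasible. It must not reduce load, so $D(z',\theta')\leq0$. Moving $z$ slightly rightward along the iso-value curve of $\theta$ makes it less attractive to her, and so to all lower types. This is feasible too, so $D(z,\theta)\geq0$. Both moves stay in $Z$, because they point into the rectangle spanned by $z$ and $z'$. We have a two-sided reversal in which $\theta'$ strictly prefers $z$, contrary to (T2).

\emph{Step 2: Find a chain of binding constraints under (T1).}
By compactness there is a least $\tau\in[\tau_1,\tau_3]$ for which $\M(\tau_1,\tau)$ contains a dominating menu. Suppose $\tau>\tau_1$, and choose such a menu maximizing $V-L$. Group the types into consecutive blocks $B_k$ with distinct bundles $z^k$. Scope rises strictly and depth falls strictly with $k$. Let $j_k=\min B_k$. Call boundary $k$, between $B_{k-1}$ and $B_k$, \emph{tight} if $j_k$ is indifferent at $\tau$ between $z^{k-1}$ and $z^k$.

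Lemma~\ref{lem:sort} gives two facts. First, if boundary $k$ is not tight, then $j_k$ strictly prefers $z^k$ to all lower bundles, so every downward constraint crossing it is strict. Second, if it is tight, then at $\tau_1$ each type below $j_k$ strictly prefers $z^{k-1}$ to $z^k$ and weakly prefers $z^k$ to all higher bundles. So every upward constraint crossing it is strict.

Some boundary is tight, since otherwise $\tau$ could be lowered. Take a maximal run $a+1,\dots,b$ of tight boundaries. The following small moves keep the menu in $\M(\tau_1,\tau)$.
\begin{enumerate}[(M1)]
\item Raise the depth of block $B_b$. The constraints of other types against $z^b$ are strict, and $r^b<r^{b-1}$.
\item Lower the depth of block $B_a$. Its members' constraints against other bundles are strict, and $r^a>r^{a+1}$.
\item For $a<k\leq b$, move $j_k$ alone leftward along her indifference curve at $\tau$. Her utility at $\tau$ is unchanged, and her utility at $\tau_1$ rises. Higher types like the new bundle less at $\tau$, and lower types have strict constraints against it.
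\end{enumerate}
For the same reasons, (M2) or (M3) may be performed after (M1).

\emph{Step 3: Rank marginal products along the chain.}
Let
\[
Q_k=\int_{B_k}v_r(z^k,\theta)\,dF\Big/\int_{B_k}\ell_r(z^k,\theta)\,dF,
\]
a weighted average of $q$ over $B_k$. Move (M1) uses $1/Q_b$ units of load per unit of value. Per unit of mass and scope, (M3) lowers value by $c_x$ and load by $D+c_x/q$, evaluated at $(z^k,j_k)$ and $\tau$. Their combination would be an improvement unless
\[
D(z^k,j_k)\leq c_x\left(\frac1{Q_b}-\frac1{q(z^k,j_k)}\right).
\]
Suppose $q(z^k,j_k)\leq Q_b$. Then $D(z^k,j_k)\leq0$. Since $j_k$ is indifferent, (T1) gives $q(z^{k-1},\theta)<q(z^k,j_k)\leq Q_b$ for every $\theta\in B_{k-1}$. The supposition holds for $k=b$ because $q_\theta>0$. Downward induction gives $Q_a<Q_b$. But then (M1) and (M2) improve the menu. Hence $\tau=\tau_1$.

\emph{Step 4: Pass to an arbitrary population.}
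In the given menu, $\theta$, $x(\theta)$ and $-r(\theta)$ are all nondecreasing and bounded. Partition $S$ into finitely many ordered cells on which each varies by at most $1/n$. Let $\pi_n$ map each cell to one of its points, and let $F_n$ be the image of $F$. The value and load of the given menu under $F_n$ converge to those under $F$.

Steps 1--3 give a menu $z_n$ that is IC at $\tau_1$ and dominates it under $F_n$. Give each representative of zero mass her favourite bundle in $z_n$. The functions $z_n\circ\pi_n$ have monotone components, so a subsequence converges pointwise on $S$. Since $\pi_n(\theta)\to\theta$, the limit is IC at $\tau_1$. By bounded convergence, it dominates the given menu under $F$.
\end{proof}

The last lemma describes perturbations of a menu $z(\cdot)$ that is IC at $\tau_2$. Fix $\tau_1<\tau_2<\tau_3$. An \emph{elementary move} is a function of $\theta$ of one of the forms
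\[
\eta\,(0,1),\qquad \eta\,\mathbf 1_{\{\theta\leq s\}}(-1,k),\qquad
\eta\,(0,-1),\qquad \eta\,\mathbf 1_{\{\theta\geq s\}}(1,-k),
\]
where $k>0$ and $\eta=\eta(x(\theta))$ is a nonnegative Lipschitz function of scope. Let $K_\eta$ consist of the bundles in the closure of the menu whose scope lies in the support of $\eta$. For the first two forms, $K_\eta$ must avoid the left and top edges of $Z$. For the last two, it must avoid the right and bottom edges. For the forms with a cutoff $s$, we also require
\begin{equation}\label{eq:slope}
t(\cdot,s;\tau_1)<k<t(\cdot,s;\tau_3)\qquad\text{on }K_\eta .
\end{equation}

\begin{lemma}[Perturbations]\label{lem:pert}
If $h$ is a finite sum of elementary moves, then $z+\varepsilon h\in\M(\tau_1,\tau_3)$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
The edge conditions keep the bundles in $Z$. Take $\theta<\theta'$ with bundles $z,z'$, and put $\Delta=x'-x$. Then $h(\theta')-h(\theta)=J+O(\Delta)$, where $J$ is the sum of $\eta(x')(1,-k)$ over the moves whose cutoff separates the two types. For a twice continuously differentiable $\varphi$, Lemma~\ref{lem:sort} and Taylor's theorem give
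\begin{align*}
&\varphi(z'+\varepsilon h(\theta'))-\varphi(z+\varepsilon h(\theta))\\
&\qquad=\varphi(z')-\varphi(z)+\varepsilon\nabla\varphi(z')\cdot J+O(\varepsilon\Delta+\varepsilon^2|J|).
\end{align*}
Apply this to $\varphi=x$, $\varphi=-u(\cdot,\theta;\tau_1)$ and $\varphi=u(\cdot,\theta';\tau_3)$. In each case there is $\delta>0$, independent of the two types, such that
\[
\varphi(z')-\varphi(z)\geq\delta\Delta,\qquad \nabla\varphi(z')\cdot J\geq\delta|J| .
\]
The first bound follows from IC at $\tau_2$ and $c_{x\tau}<0$. The second follows from \eqref{eq:slope} and $\theta\leq s\leq\theta'$. The error terms are uniform, so all three differences are nonnegative for small $\varepsilon$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:bounds}}]
Fix an admissible depth $r_0>0$. There are $a_0,b_0>0$ such that, for small $x$, the bundle $(x,r_0)$ has $v\geq a_0x$ and $\ell\leq b_0x$ for all types. Also $\Gamma(V)/V=\phi/C'(\Gamma(V))\to\infty$ as $V\to0$. Pooling at such a bundle therefore satisfies the constraints in \eqref{eq:eq}, and it satisfies participation for large $\tau$. So we need only consider IC menus with $V\geq\widehat V$ and $L\leq\Gamma(\sup v)$, for a fixed $\widehat V>0$.

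In such a menu, some type has $v\geq\widehat V$. Her bundle is bounded, either by the caps or because its load is at most $\Gamma(\sup v)/f$. Since $v$ vanishes on the axes, it lies in a fixed compact subset of $(0,\infty)^2$. Every type can choose this bundle. Hence, for large $\tau$, every type has $v\geq u\geq\alpha$ for a fixed $\alpha>0$. The same reasoning now confines all bundles to a fixed compact subset of $(0,\infty)^2$. Take $Z$ to contain it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}}]
Upward constraints are easier to satisfy at earlier technologies, so a menu that is IC at $\tau_2$ belongs to $\M(\tau_1,\tau_2)$. Lemma~\ref{lem:dom} gives the dominating menu. Dominance preserves both $L\leq T$ and $L\leq\Gamma(V)$, which yields the comparisons.

For existence, suppose that (T1) fails at every technology. Then there are reversals $(z_n,\theta_n,z_n',\theta_n')$ with $\theta_n'$ indifferent at $\tau_n\to\infty$. A subsequential limit satisfies
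\[
v(z,\theta')=v(z',\theta'),\qquad D(z',\theta')\leq0,\qquad
q(z,\theta')\geq q(z,\theta)\geq q(z',\theta').
\]
Assumption~\ref{a:order} forces $z=z'$, and $q_\theta>0$ then forces $\theta=\theta'$. This is impossible in case (a). In case (b), indifference implies $(z_n'-z_n)/(x_n'-x_n)\to(1,-m(z',\theta'))$. Hence $q(z_n',\theta_n')>q(z_n,\theta_n')\geq q(z_n,\theta_n)$ for large $n$, contradicting the definition of a reversal.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:strict}}]
Suppose $\oV(\tau_1)=\oV(\tau_2)>0$, and take a greatest equilibrium menu at $\tau_2$. I show that any two of its bundles form a reversal, and then that this is incompatible with IC.

\emph{Step 1: Obtain a price of reviewer time.}
Let $G\subset Z\times S$ be the support of the distribution of $(z(\theta),\theta)$. It is compact and projects onto $S$. Call $\{\theta:(z,\theta)\in G\}$ the \emph{fibre} of $z$. By continuity, each type in a fibre weakly prefers its bundle, at $\tau_2$, to every bundle of $G$. Suppose that $G$ contains distinct bundles $z,z'$. Label them so that $x<x'$ and $r>r'$.

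Fix $\tau_3>\tau_2$. As $h$ ranges over sums of elementary moves, the first-order changes $(dV,dL)$ form a convex cone. This cone misses $\{dV>0>dL\}$. Otherwise Lemmas~\ref{lem:pert} and~\ref{lem:dom} would give $\oV(\tau_1)>\oV(\tau_2)$. By separation, there are $\alpha,\beta\geq0$, not both zero, with $\alpha\,dV\leq\beta\,dL$ on the cone. Depth can be raised near $z'$ and lowered near $z$, so both are positive. With $\gamma=\beta/\alpha$ and $w=v-\gamma\ell$,
\begin{equation}\label{eq:foc}
\int\nabla w(z(\theta),\theta)\cdot h(\theta)\,dF\leq0\qquad\text{for every elementary move }h .
\end{equation}

\emph{Step 2: Localize at the ends of the fibres.}
Let $\theta'$ be the least type in the fibre of $z'$, and put $k=t(z',\theta';\tau_2)$. I claim that
\begin{equation}\label{eq:local}
w_r\leq0\quad\text{and}\quad w_x-kw_r\geq0\qquad\text{at }(z',\theta').
\end{equation}
If $w_r>0$ there, then $q_\theta>0$ makes $w_r$ positive on the whole fibre. By compactness, it is positive at all points of $G$ with scope near $x'$. The move $\eta\,(0,1)$, with $\eta$ a narrow bump at $x'$, violates \eqref{eq:foc}.

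If $w_x-kw_r<0$, choose $s>\theta'$ so close that this inequality persists on $\{z'\}\times[\theta',s]$ and \eqref{eq:slope} holds at $z'$. For a narrow bump, the points of $G$ affected by $\eta\,\mathbf 1_{\{\theta\leq s\}}(-1,k)$ lie near that set. They include a neighbourhood of $(z',\theta')$ in $G$, which has positive measure. Again \eqref{eq:foc} fails.

The identity
\begin{equation}\label{eq:D}
-\gamma D=w_x-mw_r=(w_x-kw_r)-(m-k)w_r
\end{equation}
and $m>k$ now give $D(z',\theta')\leq0$. Also $q(z',\theta')\leq\gamma$. Applying the other two moves at the greatest type $\theta$ in the fibre of $z$ gives, symmetrically, $D(z,\theta)\geq0$ and $q(z,\theta)\geq\gamma$. Finally, $(\theta,\theta')\in\mathcal P$, because these are limits of types with strictly ordered scopes. We have a two-sided reversal.

\emph{Step 3: Deduce pooling.}
Type $\theta'$ weakly prefers $z'$ to $z$ at $\tau_*$. Under (T2) this is immediate. Under (T1) it holds because she weakly prefers $z'$ at $\tau_2$ and is never indifferent on $[\tau_*,\tau_2]$. But $\theta$ weakly prefers $z$ at $\tau_2$. By Lemma~\ref{lem:sort}, it is therefore impossible that
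\begin{equation}\label{eq:close}
t(\cdot,\theta';\tau_*)<t(\cdot,\theta;\tau_2)\qquad\text{on }Z .
\end{equation}
Under separability, $t=y_x/y_r-c_x/(ay_r)$, so \eqref{eq:taus} implies \eqref{eq:close} for all types when $\tau_2\geq\tau_s$. In general, $\tau_2>\tau_*$ and uniform continuity give $\delta>0$ such that \eqref{eq:close} holds whenever $|\theta-\theta'|<\delta$. Distinct fibres are then at least $\delta$ apart, and they cover $S$, which is impossible if $S$ is an interval.

In either case $G$ contains only one bundle, so $\oV(\tau_2)=V^P$. This equality also holds if $\oV(\tau_2)=0$. It persists at later technologies by Theorem~\ref{t:main} and $\oV\geq V^P$.

\emph{Step 4: Rule out interior pooling when $D_\theta\leq0$.}
Suppose $\oV(\tau_1)=\oV(\tau_2)=V^P$, and take a best pooling menu at an interior bundle. All four moves are available, so \eqref{eq:foc} and \eqref{eq:local} hold as before. The depth moves give $\int w_r\,dF=0$. The rightward move with $s=\min S$ then gives $\int w_x\,dF\leq0$.

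Since $q_\theta>0$, $w_r$ changes sign once, from negative to positive. Since $m$ is the limit of $t$, it is nondecreasing on $\Theta$. Hence $\int mw_r\,dF\geq0$, and \eqref{eq:D} gives $\int D\,dF\geq0$. At $\min S$, however, $w_r<0$ because $F$ is not a point mass. There \eqref{eq:local} and \eqref{eq:D} give $D<0$. This contradicts $D_\theta\leq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:exact}}]
For sufficiency, I join the two bundles of a reversal by a path on which scope rises only along full-information assignments. For necessity, I study two nearby types.

\emph{Step 1: Describe the full-information problem.}
Fix $\theta$ and $\gamma>0$, and let $\hat w(x)=\max_{r\geq0}w(x,r,\theta)$. We have $w_r=\ell_r(q-\gamma)$, $q_r<0$, and $w\to-\infty$ as $r\to\infty$. So $\hat w(x)>0$ exactly when $q(x,r,\theta)=\gamma$ has a positive solution $\hat r(x)$. That solution is the maximizer. It is continuously differentiable, increases with $\theta$, and decreases with $\gamma$. The set $\{\hat w>0\}$ is open and expands as $\theta$ rises or $\gamma$ falls. On it, $\hat w'=-\gamma D(x,\hat r(x),\theta)$.

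By Assumption~\ref{a:prim}(i), each set $\{w\geq\varepsilon\}$ with $\varepsilon>0$ is a compact subset of $(0,\infty)^2$. Every component of $\{\hat w>0\}$ therefore contains a maximum, which gives a critical point of $w$. By Assumption~\ref{a:reg}, there is at most one component. When it exists, $z^E=(x^E,r^E)$ is the unique global maximizer of $w$, the maximum is positive, and
\begin{equation}\label{eq:sign}
D(x,\hat r(x),\theta)\text{ has the sign of }x-x^E .
\end{equation}
The matrix $W=-\nabla^2w(z^E)$ is positive definite, and $z^E$ is continuously differentiable in $(\theta,\gamma)$.

Put $e=-\partial_\gamma z^E$. Differentiating $\nabla w=0$, and using $w_r=\ell_r(q-\gamma)$ and $w_x=mw_r-\gamma D$, gives
\begin{equation}\label{eq:de}
We=\nabla\ell=\frac{\nabla v}{\gamma},\qquad
Wd=\nabla w_\theta=q_\theta\nabla\ell-\gamma D_\theta\,(1,0).
\end{equation}
Differentiating $q=\gamma$ gives
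\begin{equation}\label{eq:de2}
e_2=\frac{q_xe_1+1}{|q_r|},\qquad d_2=\frac{q_xd_1+q_\theta}{|q_r|}.
\end{equation}

\emph{Step 2: Reduce (T2) to a local condition.}
Suppose that at technology $\tau$, at every efficient bundle interior to $Z$,
\begin{equation}\label{eq:star}
d_1>0\ \Rightarrow\ \nabla u\cdot d\geq0,\qquad\quad
e_1>0\ \Rightarrow\ \nabla u\cdot e\geq0 .
\end{equation}
I claim that (T2) holds at $\tau$. Take a two-sided reversal. As $s$ runs from $0$ to $1$, lower the price linearly from $q(z,\theta)$ to $q(z',\theta')$, with the type fixed at $\theta$. As $s$ runs from $1$ to $2$, raise the type linearly to $\theta'$, with the price fixed. The interval $\{\hat w>0\}$ contains $x$ at the start and expands with $s$, so $x^E(s)$ is defined throughout. By \eqref{eq:sign}, $x^E(0)\leq x$ and $x^E(2)\geq x'$. Set
\[
\xi(s)=\min\Big\{x',\ \max\big\{x,\ \max_{s'\leq s}x^E(s')\big\}\Big\},
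\qquad \zeta(s)=\big(\xi(s),\hat r(\xi(s))\big),
\]
where $\hat r$ uses the type and price at $s$. This is well defined, because $\xi(s)$ equals $x$ or lies between $x$ and some $x^E(s')$ with $s'\leq s$. The path $\zeta$ is Lipschitz and runs from $z$ to $z'$.

For almost every $s$, one of two cases holds. If $\xi'=0$, then depth is weakly rising. If $\xi'>0$, then $\xi=x^E\in(x,x')$. In that case $\xi\geq x^E$ nearby, so their derivatives agree and $\zeta'$ is a positive multiple of $e$ or $d$.

Suppose that $\theta'$ strictly prefers $z$ to $z'$. On a set of $s$ of positive measure, her utility from $\zeta(s)$ has negative derivative and lies strictly between its initial and final values. At almost every such $s$ the second case holds. Since $u_x>0$ on $Z$ and $u_r>0$, the depth of $\zeta(s)$ lies strictly between $r'$ and $r$, so $\zeta(s)$ is interior to $Z$. By \eqref{eq:star}, the current type's utility has nonnegative derivative in the direction $\zeta'$. As $\xi'>0$ and $t_\theta>0$, so does the utility of $\theta'$. This contradiction proves the claim.

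\emph{Step 3: Prove the sufficiency statements.}
The efficient points of $Z\times\Theta$ form a compact set, on which $\nabla v\cdot e=\gamma\,e^\top We>0$. So the second implication in \eqref{eq:star} holds for large $\tau$. The first is \eqref{eq:noenvy}, which holds for large $\tau$ if $\kappa>0$. Step 2 and Theorem~\ref{t:main} give sufficiency in (i).

If $D_\theta=0$, then $d=q_\theta e$ by \eqref{eq:de}, so $\kappa>0$. Under Assumption~\ref{a:order}, $q_x-mq_r\geq0$ at efficient bundles. When $d_1>0$, \eqref{eq:de2} then gives
\[
\nabla v\cdot d=\frac{v_r}{|q_r|}\big[(q_x-mq_r)d_1+q_\theta\big]\geq\frac{v_rq_\theta}{|q_r|},
\]
and compactness again yields $\kappa>0$.

For (ii), suppose $D_\theta\leq0$ and $e_1>0$. By \eqref{eq:de}, $d_1=q_\theta e_1-\gamma D_\theta(W^{-1})_{11}\geq q_\theta e_1>0$. By \eqref{eq:de2}, $e_2/e_1\geq d_2/d_1$. Thus the first implication in \eqref{eq:star} implies the second, and \eqref{eq:noenvy} suffices.

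\emph{Step 4: Construct a two-type economy.}
Let $\tau_0\leq\tau_a<\tau_b\leq\infty$, with $u=v$ at $\tau=\infty$. Suppose that $(z_0,\theta_0)\in\mathcal E$ satisfies $\nabla u\cdot d<0$ at $\tau_b$, and hence throughout $[\tau_a,\tau_b]$. Steps 4--6 show that $\oV$ is strictly increasing on $[\tau_a,\tau_b)$ in some two-type economy.

Write $v_0,\ell_0,\gamma_0$ for the values of $v,\ell,q$ at $(z_0,\theta_0)$. Step 1 gives $v_0>\gamma_0\ell_0$. Choose the quadratic reviewer cost for which $\Gamma(V)=\ell_0\sqrt{V/v_0}$. Take two equally likely types $\theta_L<\theta_H=\theta_L+\delta$ in $\Theta$, one of them $\theta_0$.

As $\delta\to0$, both bundles in every greatest equilibrium converge to $z_0$, uniformly in $\tau$. To see this, note that $\Gamma'(v_0)<1/\gamma_0$. Pooling at scope $x_0$ and any depth slightly below $r_0$ therefore satisfies $L<\Gamma(V)$ for small $\delta$. So every limit of greatest equilibria has $V\geq v_0$, and
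\[
V-\gamma_0L\geq V-\gamma_0\Gamma(V)\geq v_0-\gamma_0\ell_0 .
\]
Since $z_0$ uniquely maximizes $v-\gamma_0\ell$ for type $\theta_0$, both limiting bundles equal $z_0$.

\emph{Step 5: Show that the downward constraint is costly.}
For small $\delta$, a greatest equilibrium menu is an interior solution of the editor's problem. The gradients of its active constraints are linearly independent. Indeed, with distinct bundles at most one incentive constraint is active, and its two depth derivatives have opposite signs, unlike those of load. With pooling, the two utility gradients are not parallel. Hence there are multipliers $\lambda,\mu,\gamma\geq0$ on the upward, downward and capacity constraints such that, after scaling and with $w=v-\gamma\ell$,
\begin{equation}\label{eq:kkt}
\begin{aligned}
\nabla w(z_H,\theta_H)&=\lambda\nabla u(z_H,\theta_L)-\mu\nabla u(z_H,\theta_H),\\
\nabla w(z_L,\theta_L)&=-\lambda\nabla u(z_L,\theta_L)+\mu\nabla u(z_L,\theta_H).
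\end{aligned}
\end{equation}
The depth components place $\gamma$ between $q(z_L,\theta_L)$ and $q(z_H,\theta_H)$, so $\gamma\to\gamma_0$.

I claim that for small $\delta$, at every finite $\tau\in[\tau_a,\tau_b]$, the bundles are distinct and $\mu>0$. Otherwise take violating sequences with $\delta\to0$ and $\tau$ converging in $[\tau_a,\tau_b]$. The four utility gradients in \eqref{eq:kkt} converge to a vector $g$ with $g\cdot d<0$. With $\Delta=z_H-z_L$, and $W$ and $d$ evaluated at $(z_0,\theta_0)$,
\begin{equation}\label{eq:taylor}
\nabla w(z_H,\theta_H)-\nabla w(z_L,\theta_L)=W(\delta d-\Delta)+o(\delta+|\Delta|).
\end{equation}

Suppose first that the types are pooled. Put $k=g_1/g_2$. Then $d=d_1(1,-k)-\beta(0,1)$ with $\beta>0$. Since $d^\top Wd>0$ and $(0,1)\cdot Wd=q_\theta\ell_r>0$, we have $(1,-k)\cdot Wd>0$. Multiply \eqref{eq:taylor} by $(1,-t(z_H,\theta_H;\tau))$. The right side is eventually positive. By \eqref{eq:kkt} and $t_\theta>0$, the left side is nonpositive, a contradiction.

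Suppose instead that $\mu=0$. The left side of \eqref{eq:taylor} is then $2\lambda g+o(\lambda)$, so
\[
\Delta=\delta d-2\lambda W^{-1}g+o(\delta+\lambda).
\]
Thus $g\cdot\Delta$ is at most a fixed negative multiple of $\delta+\lambda$. But the downward constraint requires $g\cdot\Delta\geq-o(|\Delta|)$. This contradiction proves the claim.

\emph{Step 6: Conclude.}
Fix such a $\delta$ and $\tau\in[\tau_a,\tau_b)$. The downward constraint binds and the upward one is strict, so $\lambda=0$. By \eqref{eq:kkt}, $q(z_L,\theta_L)>\gamma>q(z_H,\theta_H)$. At every slightly later technology both constraints are strict. Raising $r_L$ and lowering $r_H$ then increases value and reduces load. So $\oV$ is strictly higher just to the right of $\tau$. By compactness, $\oV$ is upper semicontinuous. On each compact subinterval of $[\tau_a,\tau_b)$ it therefore attains its maximum, and does so only at the right endpoint. Hence $\oV$ and $\oT$ are strictly increasing.

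If \eqref{eq:noenvy} fails at $\tau$, apply this with $\tau_a=\tau$ and $\tau_b$ slightly larger. This gives necessity in (ii). If $\kappa\leq0$, then \eqref{eq:noenvy} fails at every $\tau$, because $c_x$ has a positive minimum on $Z\times\Theta$. This gives necessity in (i). If $\kappa<0$, take $\tau_a=\tau_0$ and $\tau_b=\infty$ to obtain (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:ex}}]
Use the coordinates $(x,n)$ with $n=xr$, in which iso-value curves have constant $n$. Then
\[
\ell=b\Big(n^6x+\frac{n^2}{x}\Big)+nx,\qquad
q=\frac{\theta e^{-n}}{b(6n^5x+2n/x)+x},\qquad
t=\frac rx-\frac{2e^{n-\tau}}{\theta}.
\]
Thus $q_r<0<q_\theta$ and $t_\theta>0$. Also $\ell\geq n(x+r)$, which gives the growth condition. The rest of Assumption~\ref{a:prim} is immediate.

Put $E=1/b$. At fixed $n$, load has positive second derivative in $x$. It is minimized at $x=(n^4+E/n)^{-1/2}$, where it equals $b\Lambda$ with $\Lambda=2\sqrt{n^8+En^3}$. The function $\Lambda$ is convex in $n$, being the Euclidean norm of two nonnegative convex functions. So $\theta(1-e^{-n})-\gamma b\Lambda$ has negative second derivative, and Assumption~\ref{a:reg} holds. At efficient bundles $\ell_{xn}=4bn^5-1$. When $n\geq1$, $q$ therefore falls along the iso-value curve there, and Assumption~\ref{a:order} fails.

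If $b\equiv1$, then $D_\theta=0$, and (i) follows from Theorem~\ref{t:exact}(i).

If $b=\theta$, the full-information condition is $e^{-n}=\gamma\Lambda_n$. Since $\Lambda_E=(n^2+En^{-3})^{-1/2}$, we have $\Lambda_{nE}<0$ when $2n^5>3E$. Consider the efficient bundle $z_0$ with $n=2$ for $\theta_0=3/2$. A rise in $\theta$ lowers $E$, raises $\Lambda_n$, and so lowers $n$. Both changes lower $n^4+E/n$, so scope rises. Hence $d_1>0>\nabla v\cdot d$.

Choose the reviewer cost as in Step 4 of the preceding proof. Proposition~\ref{p:bounds}, with $f=1/2$, gives a rectangle with $z_0$ in its interior that leaves the greatest equilibria unchanged for large $\tau$. Steps 4--6, with $\tau_b=\infty$, give (ii).
\end{proof}

\end{document}
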